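# A nonautonomous Łojasiewicz theorem and quasistatic evolution without friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded trajectories of a time-dependent gradient flow have finite length whenever the energy is definable in an o-minimal structure. The bound is uniform in definable families. We prove a corresponding theorem for analytic energies on Hilbert spaces. In particular, solutions of $\varepsilon\dot u+D_uE(t,u)=0$ have total variation bounded independently of $\varepsilon$, with no hypothesis on the critical set. Their limits are Balanced Viscosity solutions with finitely many jumps. Between jumps they move along strata of the critical set with the least possible speed.

## 1. Introduction

A slowly loaded system with viscosity $\varepsilon>0$ and dry friction $\mu\ge0$ obeys
$$\varepsilon\dot u+\mu\,\partial\mathcal R(\dot u)+D_uE(t,u)\ni0,\qquad t\in(0,T).\tag{1}$$
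When $E$ is nonconvex, solutions may develop jumps as $\varepsilon\to0$, and the problem is to describe the limit.

For fixed $\mu>0$, Efendiev and Mielke [EM] and Mielke, Rossi and Savaré [MRS1, MRS3] described it by parametrized and Balanced Viscosity solutions. Their theory rests on the length bound $\int\mathcal R(\dot u)\,dt\le C/\mu$, which friction supplies. For $\mu=0$ the energy estimate gives only $\int\|\dot u\|\,dt\le C\varepsilon^{-1/2}$, and even compactness is in question. We show that tame energies satisfy a length bound without friction.

### Previous results

For $\mu=0$ in finite dimensions, Zanini [Z] treated energies satisfying transversality conditions. Agostiniani and Rossi [AR] treated isolated critical points.

The most general results I know are those of Agostiniani, Rossi and Savaré [ARS] in Hilbert spaces. Under a Sard-type condition, they prove pointwise compactness if the critical set contains a continuum at only countably many times. They prove that the dissipation is purely atomic if the space-time critical set is countably $\mathcal H^1$-rectifiable. These theorems give no uniform variation bound. As the authors point out, neither conclusion is guaranteed when continua of critical points are present at every time. That situation is typical of problems with a continuous symmetry.

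Almi, Fornasier, Klemenc and Scagliotti [AFKS] allow such continua. They use a different approximation and obtain convergence after collapsing each critical component to a point.

For autonomous gradient flows, finite length is due to Łojasiewicz [Ł], Simon [S] and Kurdyka [K], and uniformity in families to D'Acunto and Kurdyka [DK]. The nonautonomous theorems of [HT, CJ] require rapidly decaying perturbations: a forcing $t^{-\gamma}$ must have $\gamma>1$. Daniilidis and Drusvyatskiy [DD] proved finite length for sweeping by a definable moving set. A related problem, the angular length of autonomous trajectories, was solved in [KMP] for analytic functions and in [DJK] for all o-minimal structures.

### Finite dimensions

"Definable" refers to a fixed o-minimal structure on the real field [DM]. Semialgebraic functions, analytic functions on compact boxes and the exponential are all definable in $\mathbb R_{\rm an,exp}$. We write $\partial_x$ for the Clarke subdifferential, which is the gradient for $C^1$ functions.

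**Theorem A.** *Let $E_a:\mathbb R\times\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be a definable family, lower semicontinuous in $x$, and let $R>0$. There is $C$, independent of $a$, with the following property. Let $I$ be any interval and $x:I\to B_R$ a curve such that $x$ and $E_a(\cdot,x(\cdot))$ are locally absolutely continuous. If $-\dot x\in\partial_xE_a(t,x)$ a.e., then*
$$\int_I|\dot x|\,dt\le C.$$

Applied to the family $E/\varepsilon$, this gives a bound independent of the viscosity. If $E(t,x)$ is a polynomial of degree $d$, every trajectory contained in a ball of radius $R$ has length at most $C(n,d)R$. If $f$ is analytic, bounded solutions of $\dot x+\nabla f(x)+t^{-\gamma}x=0$ converge for every $\gamma>0$. The length theorems of [K] and [DD] are the special cases of an autonomous energy and of an indicator function.

### Hilbert spaces

Let $V\subset H\subset V^*$ be real separable Hilbert spaces with dense compact embeddings. Write $\|\cdot\|$ for the norm of $H$, normalized so that $\|\cdot\|\le\|\cdot\|_V$. Let $K$ be a closed ball of $V$. We assume:

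**(H)** $E$ is real-analytic near $[0,T]\times K$ in $\mathbb R\times V$. On $[0,T]\times K$, the functions $E$ and $\partial_tE$ are bounded, and for some $\beta,\lambda>0$,
$$D_u^2E(t,u)[h,h]\ge\beta\|h\|_V^2-\lambda\|h\|^2 .$$

Let $\mathcal R:H\to[0,\infty)$ be convex and positively 1-homogeneous, with $\mathcal R\le\|\cdot\|$. A *solution* is a curve $u\in H^1(0,T;H)$ with values in $K$ that satisfies (1) a.e. and whose energy is absolutely continuous, with
$$\frac{d}{dt}E(t,u)=\partial_tE(t,u)-\varepsilon\|\dot u\|^2-\mu\mathcal R(\dot u).\tag{2}$$
Under the usual coercivity and power bounds, solutions exist and stay in a ball independent of $\varepsilon$ and $\mu$; see [MRS2]. An example is the Ginzburg–Landau energy
$$\int_\Omega\tfrac12|\nabla u|^2+\tfrac14(|u|^2-1)^2-f(t)\cdot u$$
on $H^1(\Omega;\mathbb R^m)$. Here $\Omega$ is a bounded Lipschitz domain of dimension at most three, and $f:[0,T]\to L^2$ is analytic.

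**Theorem B.** *Under (H) there is $C$ such that, for all $\varepsilon>0$ and $\mu\ge0$, every solution satisfies*
$$\int_0^T\max\{\mathcal R(\dot u),\ \|\dot u\|-\mu/\varepsilon\}\,dt\le C.$$
*In particular, $\int_0^T\|\dot u\|\,dt\le C$ when $\mu=0$.*

To describe the limit, put
$$G(t,u)=\|D_uE(t,u)\|_{V^*},\qquad \mathcal C=\{(t,u)\in[0,T]\times K:G(t,u)=0\}.$$
The slope $|\partial E|$ is $\|D_uE\|$ if $D_uE\in H$, and $+\infty$ otherwise.

Call a finite-dimensional $C^1$ submanifold $M\subset\mathbb R\times V$ of critical points a *Thom stratum* if, for all $(t,u)\in M$ and $(\tau,z)\in T_{(t,u)}M$,
$$\tau\big(\partial_tE(t,u')-\partial_tE(t,u)\big)+\langle D_uE(t,u'),z\rangle=o\big(G(t,u')\big)\quad\text{as }u'\to u\text{ in }V.\tag{3}$$

**Theorem C.** *Assume (H). Apart from finitely many time slices, $\mathcal C$ is covered by finitely many Thom strata.*

*Let $u_k$ be solutions with a common initial datum $u_0$, where $\delta_k:=\varepsilon_k+\mu_k\to0$ and $\varepsilon_k/\delta_k\to\alpha$. If $\alpha=0$, assume $\mathcal R\ge c\|\cdot\|$ for some $c>0$. Then a subsequence converges in $H$, at every time, to a curve $u$ of bounded variation. There is a finite set $J\supset\{0,T\}$, of cardinality bounded in terms of $E$ and $K$, with the following properties.*

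1. *Off $J$, the curve $u$ is locally Lipschitz in $V$, satisfies $D_uE(t,u)=0$, and is the locally uniform limit of $u_k$ in $V$. If $\alpha>0$, then $\dot u_k\to\dot u$ in $L^2_{\rm loc}([0,T]\setminus J;H)$. At points of $J$, one-sided limits exist in $V$.*

2. *Off $J$, $\frac d{dt}E(t,u)=\partial_tE(t,u)$. For $t\in J\cap[0,T)$, with $u(0-):=u_0$,*
$$E(t,u(t-))-E(t,u(t+))=\min_\gamma\int_0^1|\partial E|(t,\gamma)\,\|\gamma'\|\,ds,$$
*where $\gamma$ ranges over $H$-Lipschitz curves in $K$ from $u(t-)$ to $u(t+)$.*

3. *For every Thom stratum $M$ and a.e. $t$ with $(t,u(t))\in M$, the velocity $\dot u(t)$ minimizes*
$$\Psi(z)=\tfrac\alpha2\|z\|^2+(1-\alpha)\mathcal R(z)\quad\text{over}\quad\{z:(1,z)\in T_{(t,u(t))}M\}.$$

Parts 1 and 2 are the Balanced Viscosity conditions, with the slope distance of [MRS1] as jump cost. Part 3 is an additional law of motion that the energy balance does not detect. For example, take $E=(|x-te_1|^2-1)^2$ on $\mathbb R^2$ and $\mu=0$. Every Lipschitz curve on the moving circle satisfies the energy balance. Part 3 forces the velocity to be normal to the circle, which is the tractrix equation.

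These results do not contain those of [ARS], which allow non-analytic energies. Some tameness in time is necessary for a length bound (Section 4). We do not claim that the limit is independent of the subsequence.

## 2. The main estimate

We use definable choice, monotonicity, uniform finiteness and $C^k$ cell decomposition [DM], all with parameters. The selections and decompositions below depend definably on $a$. Hence the numbers of cells and exceptional points are bounded independently of $a$. Constants never depend on $a$.

We often use the following fact.

**(V)** A uniformly bounded definable family of functions $h$ of one variable satisfies $\int|h'|\le C$.

Indeed, up to finitely many points, the domain of each member is a union of boundedly many intervals on which it is $C^1$ and monotone.

**Definition.** A *tame model* is a definable family of sets $L_a$ of points
$$(t,x,r,p,\xi)\in\mathbb R\times\mathbb R^n\times\mathbb R\times\mathbb R\times\mathbb R^n$$
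such that $x$ is bounded uniformly in $a$, and every definable $C^1$ curve in $L_a$ satisfies
$$r'=p\,t'+\xi\cdot x'.\tag{4}$$

The basic example is the set of points $(t,x,E,\partial_tE,\nabla_xE)$ with $|x|\le R$. Thus $r$ is energy, $p$ is power and $\xi$ is force. A finite union of tame models is a tame model, after padding $x$ and $\xi$ with zeros, because a definable curve lies piecewise in one of the sets.

**Theorem 1.** *Let $(L_a)$ be a tame model, let $\theta_a:\mathbb R\times(0,\infty)\to(0,\infty)$ be a definable family, and let $\Lambda\ge1$. There is $C$ with the following property.*

*Let $t,r$ be absolutely continuous on $[s_0,s_1]$, with $t$ nondecreasing, and let $g,\ell:[s_0,s_1]\to[0,\infty)$ be measurable. Suppose that for some $a$ and a.e. $s$:*

**(D)** *There are $x,p,\xi$ with $(t,x,r,p,\xi)\in L_a$, $\ |\xi|\le\Lambda g$ and $\ r'\le p\,t'-g\ell$.*

**(L)** *For every $\nu>0$,*
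$$\ell>\nu t'\ \Rightarrow\ g\ge\theta_a(t,\nu)/\Lambda,\qquad\quad \ell\le\nu t',\ t'>0\ \Rightarrow\ g\le\Lambda\theta_a(t,\nu).$$

*Then $\int_{s_0}^{s_1}\ell\,ds\le C$.*

Here $\ell$ is a speed, (D) is a dissipation inequality, and (L) is the law relating force to speed. Condition (L) holds if $t'=1$, $\theta_a$ extends to a nondecreasing function of $\nu\ge0$, and $g$ is within a factor $\Lambda$ of $\theta_a(t,\ell)$.

The proof labels the energy levels so that the level sets move with an integrable speed $v(t)$. Motion slower than a multiple of $v$ has bounded length. Faster motion decreases the label. The difficulty is that slow motion can increase the label again, and a weight adapted to (L) controls this increase.

## 3. Proof of the main estimate

The next proposition combines Kurdyka's talweg construction [K, DK] with a speed bound for moving definable sets in the spirit of [DD].

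**Proposition 2.** *For a tame model put*
$$m(t,r)=\inf\{|\xi|:(t,x,r,p,\xi)\in L_a\}\in[0,\infty].$$
*There is $N$ such that the following holds for every $a$.*

**(a)** *For every $t$, the function $m(t,\cdot)$ has finitely many zeros and $\int_{\mathbb R}dr/m(t,r)\le N$.*

*Moreover, there are the following objects, definable in $a$:*

- *a set $Z$ of at most $N$ times;*
- *continuous positive functions $v,\eta$ on $\mathbb R\setminus Z$, with $\int v\le N$;*
- *over each component $I$ of $\mathbb R\setminus Z$, at most $N$ functions $c_1<c_2<\cdots$ of class $C^2$, whose graphs cut $I\times\mathbb R$ into open bands;*
- *on each band $B$, a function $\rho$ with $\rho_r>0$ such that $(t,r)\mapsto(t,\rho)$ is a $C^2$ diffeomorphism onto $I\times(0,1)$.*

*At every point of $L_a$ with $t\in I$ they satisfy:*

**(b)** *If $(t,r)\in B$, then $N\rho_r|\xi|\ge1$ and $|\rho_t+\rho_rp|\le v(t)\rho_r|\xi|$.*

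**(c)** *If $|r-c_j(t)|<\eta(t)$, then $|p-c_j'(t)|\le v(t)|\xi|$.*

*Proof. Step 1: fixed time.* Suppose that $m(t,\cdot)$ vanishes on an interval $(r_0,r_1)$. Choose, definably in $(\delta,r)$, a point of $L_a$ over $(t,r)$ with $|\xi|<\delta$. By (4),
$$1=\xi\cdot\partial_rx\le\delta|\partial_rx|$$
for all but finitely many $r$. Then (V) gives $r_1-r_0\le C\delta$ for every $\delta>0$, a contradiction. So the zero set is finite.

On $\{0<m<\infty\}$, choose definably a point of $L_a$ over $(t,r)$ with $|\xi|\le2m$. Call its $x$-component $\gamma(t,r)$, and set $\gamma=0$ elsewhere. Again by (4), $1/m\le2|\partial_r\gamma|$ for all but finitely many $r$. Now (V) proves (a).

*Step 2: the labels.* Take a $C^2$ cell decomposition of the $(t,r)$-plane compatible with $\{m=0\}$ and $\{m=\infty\}$. Choose it so that, on each open cell, the selection from Step 1 is $C^2$ and each $\partial_r\gamma_i$ has a constant sign $s_i\in\{0,\pm1\}$. This defines $Z$, the $c_j$ and the bands. By Step 1, $m>0$ on every band.

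On a band set
$$h=\sum_is_i\gamma_i+\frac r{\sqrt{1+r^2}}.$$
Then $|h|\le C$, $h_r>0$ and $h_r\ge1/(2m)$. Let $h_-(t)<h_+(t)$ be the limits of $h(t,\cdot)$ at the two ends of the band. Enlarge $Z$ so that they are $C^2$, and put
$$\rho=\frac{h-h_-}{h_+-h_-}.$$
Since $|\xi|\ge m$ and $h_+-h_-\le2C$, the first inequality in (b) follows.

*Step 3: speed inside a band.* Let $v_B(t)\in[0,\infty]$ be the supremum of
$$Q=\frac{|\rho_t+\rho_rp|}{\rho_r|\xi|}$$
over the points of $L_a$ above $B$ at time $t$, with $\sup\emptyset=0$. For $b>0$ and $v_B(t)>0$, choose such a point, definably in $(a,b,t)$, with $Q\ge\frac12\min(v_B,b)$. Along this curve, (4) gives
$$\frac d{dt}\rho(t,r(t))=\rho_t+\rho_rp+\rho_r\,\xi\cdot\dot x .$$
Therefore
$$Q\le N\Big|\frac d{dt}\rho(t,r(t))\Big|+|\dot x|.$$
Both $\rho$ and $x$ are bounded. By (V), $\int_I\min(v_B,b)\le C$ uniformly in $b$. Hence $\int_Iv_B\le C$.

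*Step 4: speed near a graph.* For $e\in\mathbb R$, let $\omega_j(t,e)\in[0,\infty]$ be the infimum of the numbers $w\ge0$ such that $|p-c_j'(t)|\le w|\xi|$ at all points of $L_a$ over $(t,c_j(t)+e)$. Where $\omega_j>0$, choose such a point, definably in $(a,b,e,t)$, with
$$|p-c_j'|>\tfrac12\min(\omega_j,b)\,|\xi|.$$
By (4), $c_j'-p=\xi\cdot\dot x$. Thus $\xi\ne0$ and $\min(\omega_j,b)\le2|\dot x|$. As before, $\int_I\omega_j(t,e)\,dt\le C$, uniformly in $e$. The limits $\omega_j(t,0\pm)$ exist by monotonicity, and they obey the same integral bound by Fatou's lemma.

Set
$$v(t)=\frac1{1+t^2}+\sum_Bv_B(t)+\sum_j\big(\omega_j(t,0)+\omega_j(t,0+)+\omega_j(t,0-)\big).$$
Then $\int v\le C$. The definable set $\{v=\infty\}$ is null, hence finite, and we add it to $Z$. Off $Z$, $v(t)$ strictly exceeds $\omega_j(t,0)$ and $\omega_j(t,0\pm)$. So (c) holds for some definable $\eta(t)>0$. Finally enlarge $Z$ to make $v$ and $\eta$ continuous, and increase $N$. ∎

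*Proof of Theorem 1.* Put
$$\nu(t)=2\Lambda v(t),\qquad\sigma(t)=\theta_a(t,\nu(t)),$$
and enlarge $Z$ so that $\sigma$ is $C^1$ off $Z$.

*Exceptional times.* For $t_*\in Z$, the set $\{s:t(s)=t_*\}$ is an interval, on which $r'\le-g\ell\le0$. Where $\ell>0$, (L) gives $g>0$, so $r'<0$. At almost all such points $r$ avoids the finite zero set of $m(t_*,\cdot)$. Since $m\le\Lambda g$, we have there
$$\ell\le-\Lambda r'/m(t_*,r).$$
By (a), this interval contributes at most $\Lambda N$ to $\int\ell$.

*Slow points.* When $t(s)\notin Z$, call $s$ *slow* if $\ell\le\nu(t)t'$, and *fast* otherwise. The slow points contribute at most $\int\nu\,dt\le2\Lambda N$. At fast points, $g\ge\sigma/\Lambda>0$.

*Graphs.* Almost everywhere on $\{s:r=c_j(t)\}$ we have $r'=c_j't'$. By (D) and (c),
$$g\ell\le(p-c_j')t'\le\Lambda v\,g\,t'.$$
Hence almost none of these points is fast.

*Bands.* Fix a band $B$ over $I$, and use $(t,y)=(t,\rho(t,r))$ as coordinates on it. Let $q(t,y)$ denote $\rho_r$ in these coordinates. Define the weight
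$$\kappa(t,y)=\frac1{1+\sigma(t)q(t,y)}\in(0,1).$$
While the curve is in $B$, (D) and (b) give
$$y'\le(\rho_t+\rho_rp)t'-qg\ell\le qg\big(\tfrac12\nu t'-\ell\big).$$

At a fast point, $1\le N\Lambda qg$ and $\sigma q\le\Lambda qg$. Hence $\kappa qg\ge1/((N+1)\Lambda)$, and
$$\kappa y'\le-\frac{\ell}{2(N+1)\Lambda}.$$
At a slow point with $t'>0$, (L) gives $g\le\Lambda\sigma$. Hence $\kappa qg\le\Lambda$ and $\kappa y'\le\frac12\Lambda\nu t'$. This last inequality also holds when $t'=0$. Thus, almost everywhere while the curve is in $B$,
$$\frac{\ell\,\mathbf 1_{\rm fast}}{2(N+1)\Lambda}\le\tfrac12\Lambda\nu t'-\kappa y'.\tag{5}$$

It remains to integrate $\kappa y'$. The functions $\kappa(\cdot,y)$ form a bounded definable family indexed by $(a,y)$. By (V) and Fubini's theorem,
$$w(t):=\int_0^1|\partial_t\kappa(t,y)|\,dy\qquad\text{satisfies}\qquad\int_Iw\le C.\tag{6}$$

Take $\chi\in C_c^1(0,1)$ with $0\le\chi\le1$. Extend $\rho$ by $0$ below $B$ and by $1$ above $B$, and put
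$$\Phi(t,r)=\int_0^{\rho(t,r)}\chi(y)\kappa(t,y)\,dy .$$
Since $\chi$ has compact support, $\Phi$ is $C^1$ on $I\times\mathbb R$. Also $0\le\Phi\le1$, and along the curve
$$\Big|\frac{d\Phi}{ds}-\mathbf 1_B\,\chi(y)\kappa y'\Big|\le w(t)\,t'.$$
Multiply (5) by $\mathbf 1_B\chi(y)$ and integrate over a compact subinterval of $t^{-1}(I)$. Because $t$ is nondecreasing,
$$\frac1{2(N+1)\Lambda}\int\mathbf 1_B\,\chi(y)\,\ell\,\mathbf 1_{\rm fast}\,ds\le\frac\Lambda2\int_I\nu+1+\int_Iw\le C.$$
Let $\chi\uparrow1$, exhaust $t^{-1}(I)$, and sum over the boundedly many bands. ∎

## 4. Finite-dimensional systems

### Proof of Theorem A

We use the projection formula of Bolte, Daniilidis, Lewis and Shiota [BDLS]. It says that the domain of a lower semicontinuous definable function has a finite definable $C^1$ stratification with the following property: on the tangent space of each stratum, every Clarke subgradient agrees with the differential of the restricted function.

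We first obtain this property with parameters. Partition $\{(a,t,x):E_a(t,x)<\infty\}$ into $C^1$ cells $M$ on which $E$ is $C^1$. We want
$$\xi\cdot h=d\big(E_a(t,\cdot)|_{M_{a,t}}\big)h\qquad\text{for }\xi\in\partial_xE_a(t,x),\ h\in T_xM_{a,t}.\tag{7}$$
Off a subset of lower dimension, each fibre $M_{a,t}$ is locally contained in one stratum for $E_a(t,\cdot)$. Hence the definable set $M'\subset M$ where (7) fails has $\dim M'<\dim M$. Cells contained in $M\setminus M'$ inherit (7). Repeating the construction on $M'$ gives a finite partition on which (7) holds everywhere.

Let $L_a$ be the union over the cells $M$ of the sets
$$\big\{(t,x,E_a(t,x),p,\xi):(t,x)\in M_a,\ |x|\le R,\ (p,\xi)|_{TM_a}=d(E_a|_{M_a})\big\}.$$
This is a tame model.

Put $r(t)=E_a(t,x(t))$. Almost every $t$ is a differentiability point of $x$ and $r$ and is not isolated among the times spent in the current cell. At such a time,
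$$(1,\dot x)\in TM_a,\qquad \dot r=d(E_a|_{M_a})(1,\dot x).$$
Set $\xi=-\dot x$ and $p=\dot r+|\dot x|^2$. Then $(p,\xi)$ agrees with $d(E_a|_{M_a})$ on $(1,\dot x)$, and by (7) also on $\{0\}\times TM_{a,t}$. These span $TM_a$, so $(t,x,r,p,\xi)\in L_a$.

Apply Theorem 1 on compact subintervals of $I$, with $g=\ell=|\dot x|$ and $\theta=\nu$. ∎

### Friction and inertia

**Corollary 3.** *Let $E$ be definable and $C^1$ on $[0,T]\times\mathcal Q$, where $\mathcal Q\subset\mathbb R^n$ is a definable $C^1$ manifold with any continuous Finsler norm. The parametrized metric solutions of [MRS1] with friction threshold $\mu$ that stay in a fixed compact set have length bounded independently of $\mu>0$.*

*Proof.* Let $\ell$ be the metric speed and $g$ the metric slope. These solutions are characterized by
$$\frac{dE}{ds}=\partial_tE\,t'-g\ell,\qquad t'>0\Rightarrow g\le\mu,\qquad\ell>0\Rightarrow g\ge\mu.$$
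On a compact set, $g$ is comparable to the norm of the Euclidean gradient along $\mathcal Q$. Apply Theorem 1 to the basic model, with $\theta\equiv\mu$. ∎

**Corollary 4.** *Let $E$ be definable and $C^2$ near $[0,T]\times\overline B_R$. Solutions of $\varepsilon^2\ddot x+\varepsilon\dot x+\nabla_xE(t,x)=0$ with $|x|,|\varepsilon\dot x|\le R$ have length bounded independently of $\varepsilon$.*

*Proof.* Put $w=\varepsilon\dot x$ and $g=|w|+|\nabla_xE|$. As in [HJ], use the modified energy $\mathcal H=E+\frac12|w|^2+b\,\nabla_xE\cdot w$. For small fixed $b>0$,
$$\varepsilon\Big(\frac{d\mathcal H}{dt}-\partial_t\mathcal H\Big)=-|w|^2+bD_x^2E[w,w]-b\,\nabla_xE\cdot w-b|\nabla_xE|^2\le-cg^2 .$$
Also $|\nabla_{x,w}\mathcal H|\le Cg$. Apply Theorem 1 to $\mathcal H$, with $\ell=cg/\varepsilon\ge c|\dot x|$ and $\theta=\varepsilon\nu/c$. ∎

### Two hypotheses that cannot be dropped

*Smoothness in time is not enough.* Let $A(t)=e^{-1/t}\sin(1/t)$ and $E=A'(t)\cos x$. The solution of $\varepsilon\dot x=-\partial_xE$ with $x(0)=\pi/2$ satisfies $\tan(x/2)=e^{A(t)/\varepsilon}$. Since $A$ changes sign infinitely often, the length tends to infinity as $\varepsilon\to0$.

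*Condition (D) alone is not enough.* For $0<\delta<1$ set
$$P=\delta^2x_1-x_2^2,\qquad f_\delta=-x_2+\frac{P\,\partial_2P}{|\nabla P|^2},\qquad E_\delta(t,x)=f_\delta(x_1,x_2-t).$$
This is a semialgebraic family. On the parabola $P=0$, the vector $-\nabla f_\delta$ is the tangential projection of $e_2$. So the flow at frozen time $t$ runs from $(1,t-\delta)$ through $(0,t)$ to $(1,t+\delta)$. Now hold $x$ fixed, increase $t$ by $2\delta$, and repeat. For $t\in[0,1]$, these curves are uniformly bounded and satisfy (D), but have length at least $1/\delta$. Thus Theorem 1 does not follow from uniform length bounds at frozen times.

## 5. Analytic energies on Hilbert spaces

Assume (H). The ball $K$ is compact in $H$, and for $u,u'\in K$,
$$E(t,u')\ge E(t,u)+\langle D_uE(t,u),u'-u\rangle+\tfrac\beta2\|u'-u\|_V^2-\tfrac\lambda2\|u'-u\|^2.\tag{8}$$

**Lemma 5.**

**(a)** *The slope is lower semicontinuous on $[0,T]\times K$ in the topology of $\mathbb R\times H$.*

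**(b)** *$\mathcal C$ is compact in $\mathbb R\times V$. On $[0,T]\times K$, the function $G$ has a positive lower bound outside any neighbourhood of $\mathcal C$.*

**(c)** *For $(t,u),(t',u')\in\mathcal C$, we have $\|u-u'\|_V\le C(|t-t'|+\|u-u'\|)$.*

**(d)** *Every $H$-Lipschitz curve $\gamma:[0,1]\to K$ satisfies $E(t,\gamma(0))-E(t,\gamma(1))\le\int_0^1|\partial E|(t,\gamma)\|\gamma'\|$.*

*Proof.* Symmetrizing (8) gives
$$\beta\|u-u'\|_V^2\le\langle D_uE(t,u)-D_uE(t,u'),u-u'\rangle+\lambda\|u-u'\|^2.\tag{9}$$
Let $(t_k,u_k)\to(t,u)$ in $\mathbb R\times H$, so that $u_k\rightharpoonup u$ in $V$. Suppose that either $G(t_k,u_k)\to0$ or the slopes are bounded. Then (9) at time $t_k$ shows that $u_k\to u$ in $V$. This gives (a) and (b).

For (c), compactness gives $G(t,u')\le C|t-t'|$, and we apply (9).

By (8), the function equal to $E(t,\cdot)$ on $K$ and to $+\infty$ elsewhere is $(-\lambda)$-convex and lower semicontinuous on $H$. Its local slope is at most $|\partial E|$, and is a strong upper gradient by [AGS, Corollary 2.4.10]. This proves (d). ∎

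### Reduction to a tame model

We use the Lyapunov–Schmidt reduction, following Simon [S], and keep track of the power as well as the energy.

Let $(t_*,u_*)\in\mathcal C$. By (H), the symmetric operator $D_u^2E(t_*,u_*):V\to V^*$ is a compact perturbation of an isomorphism. Write $V=X\oplus W$, where $X$ is its finite-dimensional kernel. The Hessian induces an isomorphism $W\to W^*$.

The analytic implicit function theorem gives an analytic map $\Gamma(t,x)\in u_*+x+W$, defined near $(t_*,0)\in\mathbb R\times X$, with
$$\Gamma(t_*,0)=u_*,\qquad D_uE(t,\Gamma(t,x))|_W=0.$$
Put $f(t,x)=E(t,\Gamma(t,x))$. We call
$$\{(t,\Gamma(t,x)+w):(t,x)\in Q,\ w\in W,\ \|w\|_V<\varrho\}$$
a *chart*. Here $\varrho$ is small, and $Q$ is a small open box near whose closure $f$ is analytic. Thus $f|_Q$ is definable in $\mathbb R_{\rm an}$.

The function $\tilde E(t,x,w)=E(t,\Gamma(t,x)+w)$ satisfies $D_w\tilde E(t,x,0)=0$, and $D_w^2\tilde E$ is close to a fixed isomorphism. Taylor's formula gives, on the chart,
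$$\|w\|_V\le CG,\qquad|\tilde E-f|+|D_{(t,x)}(\tilde E-f)|\le C\|w\|_V^2.$$
Consequently, at $u=\Gamma(t,x)+w$ we have $|E-f|\le CG^2$ and
$$\big|\tau\,\partial_tE+\langle D_uE,D\Gamma(t,x)(\tau,h)\rangle-Df(t,x)(\tau,h)\big|\le CG^2|(\tau,h)|.\tag{10}$$
In particular,
$$|\nabla_xf|+|\partial_tE-\partial_tf|\le CG.\tag{11}$$

**Lemma 6.** *There are a tame model $L$ and a constant $\Lambda$ such that, for every $(t,u)\in[0,T]\times K$, some $x,\xi$ satisfy*
$$(t,x,E(t,u),\partial_tE(t,u),\xi)\in L,\qquad|\xi|\le\Lambda G(t,u).$$

*Proof.* Cover $\mathcal C$ by finitely many charts. For each chart take the set of points
$$\Big(t,\ (x,b,t),\ f(t,x)+b|b|,\ \partial_tf-\pi,\ (\nabla_xf,\,2|b|,\,\pi)\Big),\tag{12}$$
where $(t,x)\in Q$, $|b|\le C$ and $\pi\in\mathbb R$. Differentiation verifies (4). Given $(t,u)$ in the chart, choose $b|b|=E-f$ and $\pi=\partial_tf-\partial_tE$. The estimates above give $|\xi|\le CG$.

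Outside the charts, $G\ge c>0$ by Lemma 5(b). There we use the points
$$\big(t,\ (r,t),\ r,\ p,\ (1,-p)\big),\qquad t\in[0,T],\quad|r|,|p|\le C.$$
They also satisfy (4), and $\xi$ is bounded. Let $L$ be the union of these finitely many sets. ∎

### Proof of Theorem B

Put
$$g=\mu+\varepsilon\|\dot u\|,\qquad \ell=\frac{\mu\mathcal R(\dot u)+\varepsilon\|\dot u\|^2}{g},$$
with $\ell=0$ if $g=0$. Since $\partial\mathcal R$ takes values in the unit ball of $H$, (1) gives $G\le g$. So (2) and Lemma 6 imply (D). Moreover,
$$\max\{\mathcal R(\dot u),\|\dot u\|-\mu/\varepsilon\}\le\ell\le\|\dot u\|.$$
Hence $\mu+\varepsilon\ell\le g\le2(\mu+\varepsilon\ell)$. This gives (L) for the family $\theta=\mu+\varepsilon\nu$, indexed by $a=(\varepsilon,\mu)$. Theorem 1 completes the proof. ∎

## 6. Proof of Theorem C

Apply Proposition 2 to the model of Lemma 6. For $t\in[0,T]\setminus Z$ and $u\in K$ we obtain three facts.

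- **(K1)** If $G(t,u)=0$, then $E(t,u)=c_j(t)$ for some $j$.
- **(K2)** If $|E(t,u)-c_j(t)|<\eta(t)$, then $|\partial_tE(t,u)-c_j'(t)|\le\Lambda v(t)G(t,u)$.
- **(K3)** For fixed $t$, $\ |E(t,u)-c_j(t)|=o(G(t,u))$ as $E(t,u)\to c_j(t)$.

The first two follow from (b) and (c). For the third, the definable function $|r-c_j(t)|/m(t,r)$ has one-sided limits at $r=c_j(t)$. They vanish because $1/m(t,\cdot)$ is integrable.

### Step 1. The strata

We use the existence of Thom stratifications for definable functions [Loi], in the following form. Let $F$ be definable and $C^1$ on an open set, and let $Y\subset F^{-1}(0)$ be definable. Then $Y$ has a finite partition into definable $C^1$ manifolds $\Sigma$ such that
$$DF(y')h=o(|DF(y')|)\qquad\text{as }y'\to y\in\Sigma,\quad h\in T_y\Sigma.\tag{13}$$
Indeed, Thom's condition $(a_F)$ says that $h$ is a limit of vectors annihilated by $DF(y')$.

In each chart and over each interval $I$, apply this to
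$$F=f-c_j(t),\qquad Y=\{F=0,\ \nabla_xf=0\}.$$
Let $M$ be the image of a piece $\Sigma$ under $(t,x)\mapsto(t,\Gamma(t,x))$. On $M$, the differential $D_uE$ vanishes on $W$ and on the range of $D_x\Gamma$. These span $V$, so $M$ consists of critical points. By (K1) and the chart estimates, the finitely many manifolds $M$ cover $\mathcal C\cap\{t\notin Z\}$.

To check (3), let $(t,x)\in\Sigma$, $(\tau,h)\in T\Sigma$ and $z=D\Gamma(t,x)(\tau,h)$. Let $u'=\Gamma(t,x')+w'$ tend to $u=\Gamma(t,x)$.

Proposition 2(c), applied to the points (12) with $b=\pi=0$, gives $|\partial_tF(t,x')|\le v(t)|\nabla_xf(t,x')|$. Together with (11), this yields
$$\partial_tE(t,u)=c_j'(t),\qquad|DF(t,x')|\le CG(t,u').$$
By (10), the left side of (3) equals
$$DF(t,x')(\tau,h)+O(G^2)+O(G\,|x'-x|),\qquad G=G(t,u').$$
This is $o(G)$ by (13). So $M$ is a Thom stratum.

### Step 2. Compactness and the set $J$

Put $\alpha_k=\varepsilon_k/\delta_k$, $s_k=\|\dot u_k\|$, $b_k=1+\alpha_ks_k$, and
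$$\Psi_k=\tfrac{\alpha_k}2\|\cdot\|^2+(1-\alpha_k)\mathcal R,\qquad\zeta_k=-\delta_k^{-1}D_uE(t,u_k)\in\partial\Psi_k(\dot u_k).$$
Either $\alpha>0$ or $\mathcal R\ge c\|\cdot\|$. In both cases, for large $k$,
$$\|\zeta_k\|\le b_k,\qquad\langle\zeta_k,\dot u_k\rangle\ge c\,b_ks_k-C,\qquad\int_0^Ts_k\le C.\tag{14}$$
The last bound is Theorem B.

Let $e_k(t)=E(t,u_k(t))$ and $C_0=\sup|\partial_tE|$. The functions $e_k-C_0t$ are bounded and nonincreasing. By Helly's theorem, after passing to a subsequence, $u_k\to u$ in $H$ and $e_k\to e$ at every time. The limit $u$ has bounded variation.

By (14), $\int|\partial E|(t,u_k)\,dt\le C\delta_k$. So we may assume that the slopes tend to zero for a.e. $t$. At such a time, the proof of Lemma 5 gives $u_k(t)\to u(t)$ in $V$ and $(t,u(t))\in\mathcal C$. If also $t\notin Z$, then $e(t)=c_{j(t)}(t)$ by (K1).

On compact subintervals of a component $I$ of $\mathbb R\setminus Z$, the $c_j$ are uniformly continuous and uniformly separated. Since $e-C_0t$ is nonincreasing, $j(t)$ is nonincreasing on $I$. It therefore changes at most $N$ times.

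Let $J$ consist of these times of change, the set $Z\cap[0,T]$, and $0,T$. On each component $I'$ of $[0,T]\setminus J$, the function $e$ agrees a.e. with a single $c_j$. By monotonicity of $e_k-C_0t$ and continuity of $c_j$, we have $e_k\to c_j$ locally uniformly on $I'$.

### Step 3. Regularity between jumps

On $I'$ define
$$\phi_k=\frac{e_k-c_j}{\delta_k},\qquad\pi_k=\frac{\partial_tE(t,u_k)-c_j'}{\delta_k}.$$
Then (2) reads
$$\dot\phi_k=\pi_k-\langle\zeta_k,\dot u_k\rangle.\tag{15}$$
Work on a compact subinterval of $I'$. By (K2), $|\pi_k|\le Cb_k$ for large $k$. Since $b_k$ is bounded wherever $s_k$ is, (14) gives
$$\dot\phi_k\le C-\tfrac c2\,b_ks_k.\tag{16}$$

By (K3), $\phi_k/b_k\to0$ a.e. Since $b_k$ is bounded in $L^1$, it follows that $\phi_k\to0$ in measure. The one-sided bound $\dot\phi_k\le C$ upgrades this to locally uniform convergence on $I'$. Integrating (16), we find
$$\limsup_k\int_{t_1}^{t_2}b_ks_k\le C(t_2-t_1),$$
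with $C$ locally uniform in $I'$. Hence $u$ is locally Lipschitz in $H$, and $u_k\to u$ locally uniformly in $H$. Since $b_k^2\le1+2b_ks_k$, both $b_k$ and $\zeta_k$ are bounded in $L^2_{\rm loc}$.

By continuity and Lemma 5(b), $(t,u(t))\in\mathcal C$ for every $t\in I'$. Lemma 5(c) shows that $u$ is locally Lipschitz in $V$. It also shows that the one-sided limits of $u$, which exist in $H$, exist in $V$.

We have $E(t,u(t))=c_j(t)$ on $I'$, and $\partial_tE(t,u(t))=c_j'(t)$ by (K2). This is the energy balance off $J$. Finally, (8) gives
$$\tfrac\beta2\|u_k-u\|_V^2\le e_k-c_j+\tfrac\lambda2\|u_k-u\|^2,$$
so the convergence is locally uniform in $V$.

### Step 4. The law of motion

Let $M$ be a Thom stratum. For a.e. $t$ with $(t,u(t))\in M$, we have $(1,\dot u)\in TM$. Finitely many strata cover the graph of $u$ over $I'$, so (3) gives
$$\frac{\pi_k-\langle\zeta_k,\dot u\rangle}{b_k}\to0\quad\text{a.e. on }I'.$$
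These quotients are locally bounded uniformly in $k$, and $b_k$ is bounded in $L^2_{\rm loc}$. So the numerators tend to zero in $L^1_{\rm loc}$. With (15), this gives, for $[t_1,t_2]\subset I'$,
$$\int_{t_1}^{t_2}\langle\zeta_k,\dot u_k-\dot u\rangle\,dt\to0.\tag{17}$$

For $z\in L^2(t_1,t_2;H)$, convexity yields
$$\int\Psi_k(z)\ge\int\Psi_k(\dot u_k)+\int\langle\zeta_k,z-\dot u_k\rangle+\frac{\alpha_k}2\int\|z-\dot u_k\|^2.\tag{18}$$
Also $\liminf\int\Psi_k(\dot u_k)\ge\int\Psi(\dot u)$. To see this, apply Jensen's inequality on the intervals of a partition, use the pointwise convergence of $u_k$, and refine the partition.

Taking $z=\dot u$ in (18) and using (17), we get $\alpha_k\int\|\dot u_k-\dot u\|^2\to0$. This completes part 1.

Let $\zeta$ be a weak limit point of $\zeta_k$ in $L^2(t_1,t_2;H)$. By (17) and (18),
$$\int\Psi(z)\ge\int\Psi(\dot u)+\int\langle\zeta,z-\dot u\rangle\qquad\text{for all }z.$$
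Hence $\zeta\in\partial\Psi(\dot u)$ a.e.

When $(t,u(t))\in M$, let $\Pi(t)$ be the $H$-orthogonal projection onto the finite-dimensional space $\{h:(0,h)\in T_{(t,u(t))}M\}$. By (3) with $\tau=0$, the quotients $\|\Pi\zeta_k\|/b_k\le1$ tend to zero a.e. on this set of times. As above, $\Pi\zeta_k\to0$ in $L^1$ there, so $\Pi\zeta=0$. If $(1,z)\in TM$, then $(0,z-\dot u)\in TM$, and therefore
$$\Psi(z)\ge\Psi(\dot u)+\langle\zeta,z-\dot u\rangle=\Psi(\dot u).$$
This proves part 3.

### Step 5. Jumps

With the length bound available, we can use the reparametrization argument of [EM, MRS1]. Fix $t_*\in J\cap[0,T)$. By Step 3 and a diagonal choice, there are times $t_k^-\le t_*<t_k^+$ tending to $t_*$ such that $u_k(t_k^\pm)\to u(t_*\pm)$ in $V$. If $t_*=0$, take $t_k^-=0$.

Reparametrize $u_k|_{[t_k^-,t_k^+]}$ on $[0,1]$ with constant $H$-speed $l_k\le C$. This gives curves $\gamma_k=u_k\circ\tau_k$, where $\tau_k\to t_*$ uniformly. Along a subsequence, $l_k\to l$ and $\gamma_k\to\gamma$ uniformly in $H$. The curve $\gamma$ joins $u(t_*-)$ to $u(t_*+)$ in $K$, and $\|\gamma'\|\le l$.

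Since $|\partial E|(t,u_k)\le\mu_k+\varepsilon_ks_k$, (2) gives
$$e_k(t_k^-)-e_k(t_k^+)+C_0(t_k^+-t_k^-)\ge l_k\int_0^1|\partial E|(\tau_k,\gamma_k)\,ds-\mu_kl_k.$$
By Fatou's lemma and Lemma 5(a),
$$E(t_*,u(t_*-))-E(t_*,u(t_*+))\ge\int_0^1|\partial E|(t_*,\gamma)\,\|\gamma'\|\,ds.$$
Lemma 5(d) gives the opposite inequality for every competing curve. This proves part 2 and completes the proof. ∎
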